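\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bJ}{\mathbf J}

\begin{document}

\title{$G$-Sasaki Einstein metrics and a radial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the barycentre criterion of Li and Zhu for the existence of $G$-Sasaki Einstein metrics. Both directions come from integration by parts in a real Monge-Amp\`ere equation on a Weyl chamber. Constant vector fields give the obstruction, and the radial vector field gives the $C^0$-estimate along the continuity path. The proof uses no energy functional, no boundary expansion of symplectic potentials and no weak solutions.
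\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

In this paper, we study the existence of Sasaki-Einstein metrics on $G$-Sasaki manifolds. These are the Sasaki manifolds whose K\"ahler cone contains a reductive group $G$ as a dense $G\times G$-orbit, see Definition \ref{definition}. They were introduced by Li and Zhu \cite{LZ}, who showed that existence is decided by the position of one point, a weighted barycentre of the moment polytope. Our aim is an elementary proof of their theorem.

Criteria of this kind go back to Wang and Zhu for toric Fano manifolds \cite{WZ}, and to Futaki, Ono and Wang for toric Sasaki manifolds \cite{FOW}. Delcroix treated Fano compactifications of reductive groups \cite{Del}. He follows the minimum point of a convex function along the continuity path, which requires a delicate analysis because of the Weyl walls. The proofs in \cite{LZZ, LZ} establish the properness of K-energy instead. They rest on a formula for the scalar curvature, on the boundary behavior of symplectic potentials and on estimates of singular terms near the walls.

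There are two further approaches. The variational method of Berman and Berndtsson \cite{BB} produces a weak solution, whose regularity is then proved separately; see \cite{LTZ} for group compactifications and \cite{Ng1} for horospherical cones. One can also compute K-stability of spherical cones \cite{Ng2} and appeal to the Yau-Tian-Donaldson correspondence for cones \cite{CS}.

We fix the notation of \cite{LZ}. Let $G=K^c$ be a connected complex reductive group of dimension $n+1\geq 2$, with maximal compact subgroup $K$. Let $T\subset K$ be a maximal torus, of dimension $r+1$, and let $W$ be the Weyl group. The space $\fa=J\mathfrak t$ is the sum of its central part $\fa_z$ and its semi-simple part $\fa_{ss}$. We equip it with a scalar product $\langle\cdot,\cdot\rangle$ that equals the Killing form on $\fa_{ss}$ and makes this sum orthogonal. We regard $\fa_z^*$ as the space of linear forms on $\fa$ vanishing on $\fa_{ss}$. A system $R_G^+$ of positive roots, which has $(n-r)/2$ elements, defines open chambers $\fa_+\subset \fa$ and $\fa_+^*\subset\fa^*$. Put
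$$\sigma=\frac12\sum_{\alpha\in R_G^+}\alpha,\qquad
\pi(y)=\prod_{\alpha\in R_G^+}\langle\alpha,y\rangle^2,\qquad
\Xi=\Big\{\sum_{\alpha\in R_G^+}c_\alpha\alpha~\Big|~\text{all }c_\alpha>0\Big\}.$$
Thus $\Xi$ is the relative interior of the cone spanned by $R_G^+$, and $\Xi=\{0\}$ if $G$ is a torus.

A $G$-Sasaki manifold has a moment cone $\mathfrak C\subset\fa^*$, with primitive inner normals $u_A$ to its facets $\mathfrak F_A$, and a moment polytope $\mathcal P$, which is a slice of $\mathfrak C$ (cf. Section 2). Let $bar(\mathcal P_+)$ be the barycentre of $\mathcal P_+=\mathcal P\cap\fa_+^*$ for the Lebesgue measure weighted by $\pi(y)$. The following is the main theorem of \cite{LZ}.

\begin{theo}[Li-Zhu]\label{main}
Let $(M,g)$ be a compact $G$-Sasaki manifold of dimension $2n+1$ such that $\omega_g^T\in\frac{\pi}{n+1}c_1^B(M)$. Let $\gamma_0\in\fa_z^*$ be the unique element with
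\begin{equation}\label{gamma}
\gamma_0(u_A)=-1+2\sigma(u_A)\quad\text{whenever }\mathfrak F_A\cap\fa_+^*\neq\emptyset.
\end{equation}
Then a transverse Sasaki-Einstein metric exists on $M$ if and only if
\begin{equation}\label{bar}
bar(\mathcal P_+)-\frac{2}{n+1}\sigma+\frac1{n+1}\gamma_0\in\Xi.
\end{equation}
\end{theo}

The existence and uniqueness of $\gamma_0$ are shown in Lemma \ref{volume}.

The idea of the proof is as follows. An invariant Sasaki-Einstein metric is given by a convex function $\phi$ whose gradient transports a probability measure $\mu$ on the chamber to the weighted measure on the polytope. Let $b$ be the barycentre of the latter; then (\ref{bar}) reads $b-4\sigma\in\Xi$. Integration by parts against the radial vector field gives
$$\int\langle x,\nabla\phi-b\rangle\,d\mu+\int\langle x,b-4\sigma\rangle\,d\mu\leq n.$$
The first integral is nonnegative by convexity, and the second by (\ref{bar}). So both are bounded. The first controls the spread of $\mu$, and the second keeps $\mu$ near the central directions. A similar inequality holds along the continuity path, and it leads directly to the $C^0$-estimate. The singular terms at the walls are all handled by the inequality $s\coth s\leq 1+s$.

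Several ingredients are due to others. The real equation on the chamber and the argument for necessity are Delcroix's \cite{Del}, and the computation of $\gamma_0$ follows the one in \cite{LZ}. The scheme of proving linear growth and then locating the minimum by a balancing identity is that of Wang and Zhu \cite{WZ}. The final passage through a Sobolev inequality on the polytope is taken from Donaldson's account of their work \cite{Don}, see also \cite{BB}. When there are no roots, the radial identity, and its use to control first moments, are familiar from the theory of moment measures \cite{CK, San}; a growth estimate related to Lemma \ref{growth} is in \cite[Section 3.4]{BR}. Finally, after a Legendre transform, the left side of the inequality above is the linear part of the reduced K-energy of \cite{LZZ, LZ}. Our contribution is the observation that the equation itself bounds this quantity, and that this bound replaces both the properness of K-energy and the analysis near the walls. We do not reprove the properness statements of \cite{LZ}.

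The paper is arranged as follows. Section 1 recalls the continuity method and Matsushima's theorem for Sasaki manifolds. In Section 2, we pass to a real equation on the chamber. Section 3 contains the a priori estimate, and Theorem \ref{main} is deduced in Section 4. No lemma of \cite{LZ} is used.

\section{Sasaki geometry}

Let $(M,g)$ be a compact connected Sasaki manifold of dimension $2n+1$, with contact form $\eta$ (cf. \cite{BG, FOW}). Its cone $C(M)$ has radius function $\rho$, radial field $\zeta=\rho\frac{\partial}{\partial\rho}$ and Reeb field $\xi=J\zeta$. We view basic functions as functions on $C(M)$ annihilated by $\zeta$ and $\xi$. For a basic function $\psi$, set
$$\rho_\psi=e^\psi\rho,\qquad \omega_\psi^T=\ddb\log\rho_\psi,\qquad \bar\omega_\psi=\tfrac12\ddb\rho_\psi^2 .$$
We call $\psi$ a \emph{potential} if $\omega^T_\psi$ is transversely positive. Then $\bar\omega_\psi$ is a K\"ahler cone metric with radial field $\zeta$. We have $\omega_0^T=\omega_g^T$. A \emph{transverse Sasaki-Einstein metric} is a form $\omega_\psi^T$, with $\psi$ a potential, such that $\Ric^T(\omega_\psi^T)=2(n+1)\omega_\psi^T$.

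Take holomorphic coordinates $z^0,\dots,z^n$ with $\zeta=\partial/\partial({\rm Re}\,z^0)$. Then $\log\rho_\psi-{\rm Re}\,z^0$ is independent of $z^0$, and
$$\bar\omega_\psi=\rho_\psi^2\big(\omega_\psi^T+2\sqrt{-1}\,\partial\log\rho_\psi\wedge\bar\partial\log\rho_\psi\big).$$
Hence the determinants of the two metrics are related by
\begin{equation}\label{det}
\det(\bar g_{\psi,i\bar j})=\tfrac12\rho_\psi^{2(n+1)}\det(g^T_{\psi,i\bar j}).
\end{equation}
In particular, $\Ric(\bar\omega_\psi)=\Ric^T(\omega^T_\psi)-2(n+1)\omega_\psi^T$.

\subsection{The continuity method}
From now on, $\omega_g^T\in\frac{\pi}{n+1}c_1^B(M)$. So there is a unique basic function $h$ with
$$\Ric^T(\omega_g^T)=2(n+1)\omega_g^T+\ddb h,\qquad \int_M(e^h-1)(\omega_g^T)^n\wedge\eta=0.$$
By (\ref{det}), the volume form $\Omega=e^h\bar\omega_0^{n+1}$ on $C(M)$ has zero Ricci form. For $t\in[0,1]$, consider
\begin{equation}\label{path}
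(\omega_\psi^T)^n=e^{h-2(n+1)t\psi}(\omega_g^T)^n,\quad\text{or equivalently}\quad
\bar\omega_\psi^{n+1}=e^{2(n+1)(1-t)\psi}\,\Omega .
\end{equation}
A pluriharmonic basic function is constant by the maximum principle. Thus $\omega_\psi^T$ is transverse Sasaki-Einstein if and only if $\psi$ solves (\ref{path}) at $t=1$, up to an additive constant.

Let $\mathcal A$ be the identity component of the Lie group of biholomorphisms of $C(M)$ preserving $\zeta$. Let $H\subset\mathcal A$ be a compact subgroup preserving $\rho$. The next statement is the transverse version of the classical continuity method \cite{Yau, EK}; see \cite[Proposition 5.3 and Section 5.2]{Sek}, and also \cite{FOW, NS}.

\begin{prop}\label{continuity}
Let $S$ be the set of $t\in[0,1]$ for which (\ref{path}) is solved by an $H$-invariant potential.
\begin{itemize}
\item[(1)] $0\in S$, and $S\cap[0,1)$ is open in $[0,1)$.
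\item[(2)] If $t_j\to t$ and there are $H$-invariant solutions $\psi_j$ at $t_j$ with $\sup_j\|\psi_j\|_{C^0}<\infty$, then $t\in S$.
\end{itemize}
\end{prop}

The group $H$ plays no role in the proof. The normalized solution at $t=0$ is unique, and the solutions given by the implicit function theorem are locally unique, so they are invariant. Invariance also passes to limits.

\subsection{Invariance of Sasaki-Einstein metrics}
We use Matsushima's theorem in the following form \cite[Theorem 2.14]{HS}: on a Ricci-flat K\"ahler cone, the real holomorphic vector fields commuting with $\zeta$ form a space $\mathfrak p\oplus J\mathfrak p$, where $\mathfrak p$ consists of gradient fields and $J\mathfrak p$ of Killing fields. It has a standard consequence.

\begin{lem}\label{invariance}
If $M$ has a transverse Sasaki-Einstein metric, then $1\in S$.
\end{lem}

\begin{proof}
Let $\bar\omega_\psi$ be Ricci-flat, and let $U\subset\mathcal A$ be the stabilizer of $\rho_\psi$. It is compact, and its Lie algebra contains $J\mathfrak p$, because $\rho_\psi$ is the length of $\zeta$. Let $U'\supset U$ be a maximal compact subgroup of $\mathcal A$. The flow of a field in ${\rm Lie}(U')$ is recurrent, so ${\rm Lie}(U')$ contains no nonzero gradient field. Hence ${\rm Lie}(U')=J\mathfrak p$. Maximal compact subgroups of a connected Lie group are connected and conjugate \cite{Iw}. So $U=U'$, and $\tau H\tau^{-1}\subset U$ for some $\tau\in\mathcal A$. Then $\rho_\psi\circ\tau=e^{\psi'}\rho$ for an $H$-invariant potential $\psi'$, and $\bar\omega_{\psi'}=\tau^*\bar\omega_\psi$ is Ricci-flat.
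\end{proof}

\section{$K\times K$-invariant metrics on $G$-Sasaki manifolds}

\begin{defi}[\cite{LZ}]\label{definition}
$M$ is called a $G$-Sasaki manifold if $G\times G$ acts holomorphically on $C(M)$ with an open dense orbit equivariantly isomorphic to $G$, the function $\rho$ is $K\times K$-invariant, and $\xi$ is induced by an element of the centre of $\mathfrak k$.
\end{defi}

We identify the open orbit with $G$, and $\zeta=-J\xi$ with an element of $\fa_z$. In Section 1, we take for $H$ the image of $K\times K$. Since $G=K\exp(\fa)K$, an invariant function on $G$ is determined by a $W$-invariant function on $\fa$. For an invariant potential $\psi$, set $F_\psi(x)=\frac12\rho_\psi^2(\exp x)$. Its Hessian is positive definite, because $\rho_\psi^2$ is strictly plurisubharmonic on $T^c$.

If a $W$-invariant function $F$ has positive definite Hessian, then it is even and strictly convex on each line orthogonal to a wall. Therefore
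\begin{equation}\label{sign}
\alpha(x)\ \text{ and }\ \langle\alpha,\nabla F(x)\rangle\ \text{ have the same sign, for every root }\alpha.
\end{equation}

Let $dV_G$ be a Haar measure and $\bJ(x)=\prod_{\alpha\in R_G^+}\sinh^2\alpha(x)$. Below, $c$ denotes various positive constants. Delcroix's formula for the complex Monge-Amp\`ere operator on $K\times K$-invariant functions \cite[Proposition B]{Del} gives
\begin{equation}\label{MA}
\bar\omega_\psi^{n+1}=c\,\det(D^2F_\psi)\,\frac{\pi(\nabla F_\psi)}{\bJ}\,dV_G\quad\text{at }\exp x,\ x\in\fa_+.
\end{equation}

\subsection{The moment cone and the vector $\gamma_0$}
The closure $Z$ of $T^c$ in $C(M)$ is a smooth toric K\"ahler cone \cite{AB}. We recall the usual description of such cones \cite{Ler, MSY}. The moment map $m:Z\to\fa^*$ satisfies $m(\exp x)=\nabla F_0(x)$. Its image, together with $0$, is the polyhedral cone
$$\mathfrak C=\{y~|~y(u_A)\geq0,\ \forall A\},$$
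where the $u_A$ are primitive in the lattice of one-parameter subgroups. The moment polytope is
$$\mathcal P=m(Z\cap M)=\mathfrak C\cap\{y~|~y(\zeta)=1\}.$$
Over the relative interior of a facet $\mathfrak F_A$ lies a $T^c$-orbit of codimension one. Its union with $T^c$ is a toric chart $\mathbb C\times(\mathbb C^*)^r$, in which $u_A$ generates the scaling of the first factor.

\begin{lem}\label{volume}
There is a unique $\gamma_0\in\fa_z^*$ satisfying (\ref{gamma}). Moreover, $\gamma_0(\zeta)=-(n+1)$ and
\begin{equation}\label{Omega}
\Omega=c\,e^{-2\gamma_0(x)}dV_G\quad\text{at }\exp x,\ x\in\fa.
\end{equation}
\end{lem}

\begin{proof}
Both $\Omega$ and $dV_G$ are $K\times K$-invariant with zero Ricci form. So $\log(\Omega/dV_G)$ is invariant and pluriharmonic, and it induces a $W$-invariant affine function on $\fa$. Define $\gamma_0\in\fa_z^*$ by (\ref{Omega}). The flow of $\zeta$ preserves $dV_G$ and multiplies $\Omega$ by $e^{2(n+1)s}$. Thus $\gamma_0(\zeta)=-(n+1)$.

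Suppose that $\mathfrak F_A$ meets $\fa_+^*$. Choose $x_0$ such that, for $x_s=x_0-su_A$ and $s\to+\infty$, the points $\exp x_s$ converge to a point of the orbit over $\mathfrak F_A$ whose moment lies in $\fa_+^*$. Then $\pi(\nabla F_0(x_s))\asymp1$, where $\asymp$ means that the ratio stays between two positive constants. By (\ref{sign}), $x_s\in\fa_+$ for large $s$, so $\bJ(x_s)\asymp e^{-4s\sigma(u_A)}$. In the coordinates $z^0,\dots,z^r$ of the toric chart, $\det D^2F_0\asymp|z^0\cdots z^r|^2\asymp e^{-2s}$. Since $h$ is bounded, comparing (\ref{MA}) with (\ref{Omega}) gives
$$-2+4\sigma(u_A)=2\gamma_0(u_A).$$
This is (\ref{gamma}). As $\mathfrak C$ is $W$-invariant and contains no line, the $W$-translates of these $u_A$ span $\fa$. Uniqueness follows.
\end{proof}

\subsection{The real Monge-Amp\`ere equation}
Let $E=\ker\gamma_0\subset\fa$ and $E_+=E\cap\fa_+$. Then $\fa=E\oplus\mathbb R\zeta$, $\dim E=r\geq1$ and $\fa_{ss}\subset E$. We identify $E^*$ with $E$ by the scalar product, so that the roots are vectors in $\fa_{ss}$. Restricting linear forms to $E$, we put
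$$P=2(n+1)\,\mathcal P|_E,\qquad P_+=\Int P\cap E_+,\qquad d\nu=\frac{\pi(y)\,dy}{\int_{P_+}\pi\,dy}\ \text{ on }P_+,\qquad b=\int y\,d\nu.$$
Restriction is an affine isomorphism on $\{y(\zeta)=1\}$, so $b=2(n+1)\,bar(\mathcal P_+)|_E$. The vector in (\ref{bar}) and all the roots vanish on $\zeta$, hence they are determined by their restrictions to $E$. Therefore (\ref{bar}) is equivalent to
\begin{equation}\label{b}
b-4\sigma\in\Xi.
\end{equation}

To an invariant potential $\psi$ we attach the $W$-invariant function
$$\phi(x)=2(n+1)\log\rho_\psi(\exp x),\quad x\in E,$$
and we write $\phi_0$ for the function attached to $\psi=0$. Since $G$ is dense and $\psi$ is basic,
\begin{equation}\label{osc}
\osc_E(\phi-\phi_0)=2(n+1)\osc_M\psi<\infty.
\end{equation}

\begin{prop}\label{reduction}
The Hessian of $\phi$ is positive definite, and $\nabla\phi$ is a diffeomorphism from $E$ onto $\Int P$ which maps $E_+$ onto $P_+$. If $\psi$ solves (\ref{path}), then
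\begin{equation}\label{real}
\det(D^2\phi)\,\pi(\nabla\phi)=c\,e^{-w}\bJ\quad\text{on }E_+,\qquad w=t\phi+(1-t)\phi_0.
\end{equation}
\end{prop}

\begin{proof}
Write $\varphi=\phi/(2n+2)$. Then $F_\psi(s\zeta+x)=\frac12e^{2s+2\varphi(x)}$ for $x\in E$. At $s=0$, its Hessian in $(s,x)$ is
$$e^{2\varphi}\begin{pmatrix}2&2\,d\varphi\\ 2\,d\varphi&D^2\varphi+2\,d\varphi\otimes d\varphi\end{pmatrix}.$$
Taking the Schur complement, we get $D^2\varphi>0$ and $\det D^2F_\psi=c\,e^{2(r+1)\varphi}\det D^2\varphi$. Also $\pi(\nabla F_\psi)=e^{2(n-r)\varphi}\pi(\nabla\varphi)$. So, on $\exp E_+$, (\ref{MA}) and (\ref{Omega}) become
$$\bar\omega_\psi^{n+1}=c\,e^{\phi}\det(D^2\phi)\,\pi(\nabla\phi)\,\bJ^{-1}dV_G,\qquad\Omega=c\,dV_G.$$
Inserting these in (\ref{path}) gives (\ref{real}).

The map $\nabla\phi$ is a diffeomorphism onto an open set. This set consists of those $y$ for which $\phi(x)-\langle y,x\rangle\to+\infty$ as $|x|\to\infty$. It is therefore convex, and by (\ref{osc}) it equals $\nabla\phi_0(E)$. Now $\nabla\phi_0(x)=2(n+1)(m/\rho^2)(\exp x)|_E$, and $m/\rho^2$ is a continuous map from $Z$ onto $\mathcal P$, invariant under $T$ and the flow of $\zeta$. Since $T^c$ is dense in $Z$, the closure of $\nabla\phi_0(E)$ is $P$. Thus $\nabla\phi(E)=\Int P$. The assertion on $E_+$ follows from (\ref{sign}).
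\end{proof}

\section{The $C^0$-estimate}

In this section, $\phi$ comes from an invariant solution of (\ref{path}). We use only (\ref{osc}) and Proposition \ref{reduction}. The functions $\phi,\phi_0,w$ are convex and $L$-Lipschitz, with $L=\max_P|y|$. The Legendre transform $\phi^*$ is smooth on $\Int P$, and $\nabla\phi^*=(\nabla\phi)^{-1}$. By (\ref{real}) and a change of variables, $e^{-w}\bJ$ is integrable on $E_+$, and $\nabla\phi$ pushes the probability measure
$$d\mu=f\,dx,\qquad f=\frac{e^{-w}\bJ}{\int_{E_+}e^{-w}\bJ\,dx}\quad\text{on }E_+,$$
forward to $\nu$. In particular, $\int\nabla\phi\,d\mu=b$.

\subsection{Integration by parts}

\begin{lem}\label{parts}
All moments of $\mu$ are finite, and
\begin{align}
tb+(1-t)\int\nabla\phi_0\,d\mu&=2\sum_{\alpha\in R_G^+}\Big(\int\coth\alpha(x)\,d\mu\Big)\alpha,\label{translation}\\
\int\langle x,\nabla w\rangle\,d\mu&\leq n+4\int\sigma(x)\,d\mu.\label{radial}
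\end{align}
\end{lem}

\begin{proof}
Fix $a\in E_+$. Then $\bJ(x+a)\geq\bJ(a)e^{4\sigma(x)}$ on $E_+$. As $w$ is Lipschitz, it follows that $e^{4\sigma-w}$ is integrable on $E_+$. So the sublevel sets of the convex function $w-4\sigma$ in $E_+$ have finite volume, hence are bounded, and $w-4\sigma$ grows at least linearly there. On $E_+$, both $\bJ$ and $|\nabla\bJ|$ are at most a multiple of $e^{4\sigma}$, and both vanish on the walls. Thus $f$, extended by zero, is a $C^1$ function on $E$, and $f$ and $\nabla f$ decay exponentially. Hence
$$\int_E\nabla f\,dx=0,\qquad\int_E\langle x,\nabla f\rangle\,dx=-r.$$
On $E_+$ we have $\nabla f=f\big(2\sum_\alpha\coth\alpha(x)\,\alpha-\nabla w\big)$. Pairing this with $a$ shows that each $\coth\alpha(x)$ is $\mu$-integrable. The first identity is then (\ref{translation}). The second one, with $s\coth s\leq1+s$ for $s>0$, gives
$$\int\langle x,\nabla w\rangle\,d\mu=r+2\sum_{\alpha\in R_G^+}\int\alpha(x)\coth\alpha(x)\,d\mu\leq r+(n-r)+4\int\sigma(x)\,d\mu.\qedhere$$
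\end{proof}

\subsection{Linear growth}
The barycentre $b$ lies in the open convex set $P_+$. Fix $\delta>0$ such that the closed ball $\bar B(b,2\delta)$ lies in $P_+$. Let $p\in E_+$ be the point with $\nabla\phi(p)=b$, and put
$$Q=\int\langle\nabla\phi(x)-b,x-p\rangle\,d\mu=\int\langle y-b,\nabla\phi^*(y)-p\rangle\,d\nu.$$
The integrands are nonnegative, since $\nabla\phi$ is monotone.

\begin{lem}\label{growth}
There is a constant $C_1$, depending only on $\nu$ and $\delta$, such that
\begin{equation}\label{lower}
\phi(x)\geq\phi(p)+\langle b,x-p\rangle+\delta|x-p|-C_1Q,\quad\forall x\in E.
\end{equation}
Moreover, $\delta\int|x-p|\,d\mu\leq(1+C_1)Q$.
\end{lem}

\begin{proof}
The function $D(x)=\phi(x)-\phi(p)-\langle b,x-p\rangle$ is convex and nonnegative. For $y\in P_+$, its gradient at $x'=\nabla\phi^*(y)$ is $y-b$. Hence
$$D(x)\geq\langle y-b,x-x'\rangle=\langle y-b,x-p\rangle-\langle y-b,\nabla\phi^*(y)-p\rangle.$$
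Choose a unit vector $e$ with $\langle e,x-p\rangle=|x-p|$, and take the Lebesgue average over $y\in B(b+\delta e,\delta)$. The first term on the right has average $\delta|x-p|$. The term subtracted has average at most $C_1Q$, because $\pi$ has a positive lower bound on $\bar B(b,2\delta)$. This proves (\ref{lower}). By convexity, $D(x)\leq\langle\nabla\phi(x)-b,x-p\rangle$. Integrating against $\mu$ gives the last claim.
\end{proof}

\subsection{The estimate}

\begin{prop}\label{estimate}
Assume (\ref{b}), and let $t_0>0$. Then there is a constant $C$ such that $\osc_E(\phi-\phi_0)\leq C$ for every invariant solution of (\ref{path}) with $t\in[t_0,1)$.
\end{prop}

\begin{proof}
We write $C$ for constants independent of $t$ and $\phi$, and $x=x_z+x_{ss}$ for the decomposition of $x\in E$ into central and semi-simple parts. The roots span $\fa_{ss}$ and the positive ones are positive on $E_+$. So (\ref{b}) implies that $b_z=0$ and that, for some $\kappa>0$,
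\begin{equation}\label{kappa}
\langle b,x\rangle\geq4\sigma(x)+\kappa|x_{ss}|\geq0,\quad\forall x\in E_+.
\end{equation}
Since $\phi_0^*$ is bounded on $\bar B(b,\delta)$, we also have
\begin{equation}\label{phi0}
\langle x,\nabla\phi_0(x)\rangle\geq\phi_0(x)-\phi_0(0)\geq\langle b,x\rangle+\delta|x|-C,\quad\forall x\in E.
\end{equation}

\emph{Step 1. $Q$ is bounded.} As $\int(\nabla\phi-b)\,d\mu=0$, we have $\int\langle x,\nabla\phi\rangle\,d\mu=Q+\int\langle b,x\rangle\,d\mu$. With (\ref{phi0}), this yields
$$\int\langle x,\nabla w\rangle\,d\mu\geq tQ+\int\langle b,x\rangle\,d\mu-C.$$
Now (\ref{radial}) and (\ref{kappa}) give $tQ+\kappa\int|x_{ss}|\,d\mu\leq C$. By Lemma \ref{growth},
\begin{equation}\label{first}
Q+\int|x_{ss}|\,d\mu+\int|x-p|\,d\mu\leq C.
\end{equation}

\emph{Step 2. $p$ is bounded.} Pair (\ref{translation}) with $p_z$, which is orthogonal to $b$ and to the roots. Since $t<1$, we get $\int\langle p_z,\nabla\phi_0\rangle\,d\mu=0$. Integrating the inequality $\phi_0(x)\leq\phi_0(x-p_z)+\langle p_z,\nabla\phi_0(x)\rangle$ and using (\ref{first}), we find
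$$\int\phi_0\,d\mu\leq\int\phi_0(x-p_z)\,d\mu\leq\phi_0(0)+L\int\big(|x_{ss}|+|x-p|\big)\,d\mu\leq C.$$
By (\ref{kappa}) and (\ref{phi0}), $\phi_0\geq\delta|x|-C$ on $E_+$. Thus $\int|x|\,d\mu\leq C$, and $|p|\leq C$ by (\ref{first}).

\emph{Step 3. $\mu$ has uniform exponential decay.} Since $Q$ and $p$ are bounded and $\phi$ is $L$-Lipschitz, (\ref{lower}) gives $\phi(x)-\phi(0)\geq\langle b,x\rangle+\delta|x|-C$. Together with (\ref{kappa}) and (\ref{phi0}), this shows that on $E_+$
$$4\sigma(x)+\delta|x|-C\leq w(x)-w(0)\leq L|x|.$$
The upper bound gives a uniform positive lower bound for $\int_{E_+}e^{w(0)-w}\bJ\,dx$. The lower bound and $\bJ\leq e^{4\sigma}$ then give $f\leq Ce^{-\delta|x|}$. In particular, for $k=(r+1)(n+1)$,
\begin{equation}\label{moment}
\int|\nabla\phi^*|^k\,d\nu=\int|x|^k\,d\mu\leq C.
\end{equation}

\emph{Step 4. Conclusion.} The function $\pi^{-1/n}$ is integrable on $P_+$. Indeed, if there are roots, it is at most $\sum_\alpha|\langle\alpha,y\rangle|^{-(n-r)/n}$, and $(n-r)/n<1$. By H\"older's inequality and (\ref{moment}),
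$$\int_{P_+}|\nabla\phi^*|^{r+1}dy\leq\Big(\int_{P_+}|\nabla\phi^*|^{k}\pi\,dy\Big)^{\frac1{n+1}}\Big(\int_{P_+}\pi^{-\frac1n}dy\Big)^{\frac n{n+1}}\leq C.$$
On the bounded convex domain $P_+\subset\mathbb R^r$, Morrey's inequality bounds the oscillation of a function by a multiple of the $L^{r+1}$-norm of its gradient \cite[Lemmas 7.12 and 7.16]{GT}. Hence, by $W$-invariance, $\osc_{\Int P}\phi^*\leq C$.

By (\ref{osc}), $\phi^*-\phi_0^*$ is bounded. So the fixed function $\phi_0^*$ is bounded as well. The Legendre transform reverses inequalities and changes the sign of additive constants. Therefore
$$\osc_E(\phi-\phi_0)=\osc_{\Int P}(\phi^*-\phi_0^*)\leq C+\osc_{\Int P}\phi_0^*.\qedhere$$
\end{proof}

\section{Existence of $G$-Sasaki Einstein metrics}

Recall that (\ref{bar}) is equivalent to (\ref{b}).

\begin{proof}[Proof of the necessary part of Theorem \ref{main}]
By Lemma \ref{invariance}, (\ref{path}) has a $K\times K$-invariant solution at $t=1$. For this solution, (\ref{translation}) reads
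$$b-4\sigma=2\sum_{\alpha\in R_G^+}\Big(\int(\coth\alpha(x)-1)\,d\mu\Big)\alpha.$$
All the coefficients are positive, so (\ref{b}) holds.
\end{proof}

\begin{proof}[Proof of the sufficient part of Theorem \ref{main}]
Assume (\ref{b}), and let $t^*=\sup\{t~|~[0,t]\subset S\}$. By Proposition \ref{continuity} (1), $t^*>0$. Let $\psi$ be an invariant solution of (\ref{path}) with $t\in[t^*/2,t^*)$. By Proposition \ref{estimate} and (\ref{osc}), $\osc_M\psi$ is uniformly bounded. Integrating (\ref{path}) over $M$ and using the normalization of $h$, we get
$$\int_M\big(e^{-2(n+1)t\psi}-1\big)e^h(\omega_g^T)^n\wedge\eta=0.$$
So $\psi$ vanishes somewhere, and $\|\psi\|_{C^0}$ is uniformly bounded. By Proposition \ref{continuity} (2), $t^*\in S$, and openness forces $t^*=1$. The solution at $t=1$ gives a transverse Sasaki-Einstein metric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V. Alexeev and M. Brion, \emph{Stable reductive varieties I: Affine varieties}, Invent. Math. 157 (2004), 227--274.

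\bibitem{BB} R. Berman and B. Berndtsson, \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{BR} G. Bonnet and Y. Rubinstein, \emph{Quantitative stability and numerical resolution of the moment measure problem}, arXiv:2604.09914.

\bibitem{BG} C. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{CS} T. Collins and G. Sz\'ekelyhidi, \emph{Sasaki-Einstein metrics and K-stability}, Geom. Topol. 23 (2019), 1339--1413.

\bibitem{CK} D. Cordero-Erausquin and B. Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{Del} T. Delcroix, \emph{K\"ahler-Einstein metrics on group compactifications}, Geom. Funct. Anal. 27 (2017), 78--129.

\bibitem{Don} S. Donaldson, \emph{K\"ahler geometry on toric manifolds, and some other manifolds with large symmetry}, Handbook of geometric analysis, No. 1, International Press, 2008, 29--75.

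\bibitem{EK} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990), 57--106.

\bibitem{FOW} A. Futaki, H. Ono and G. Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, J. Differential Geom. 83 (2009), 585--635.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HS} H.-J. Hein and S. Sun, \emph{Calabi-Yau manifolds with isolated conical singularities}, Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017), 73--130.

\bibitem{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. 50 (1949), 507--558.

\bibitem{Ler} E. Lerman, \emph{Contact toric manifolds}, J. Symplectic Geom. 1 (2003), 785--828.

\bibitem{LTZ} Y. Li, G. Tian and X. Zhu, \emph{Singular K\"ahler-Einstein metrics on $\mathbb Q$-Fano compactifications of Lie groups}, arXiv:2001.11320.

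\bibitem{LZZ} Y. Li, B. Zhou and X. Zhu, \emph{K-energy on polarized compactifications of Lie groups}, J. Funct. Anal. 275 (2018), 1023--1072.

\bibitem{LZ} Y. Li and X. Zhu, \emph{$G$-Sasaki manifolds and K-energy}, arXiv:1712.07934.

\bibitem{MSY} D. Martelli, J. Sparks and S.-T. Yau, \emph{The geometric dual of $a$-maximisation for toric Sasaki-Einstein manifolds}, Comm. Math. Phys. 268 (2006), 39--65.

\bibitem{Ng1} T.-T. Nghiem, \emph{Spherical cones: classification and a volume minimization principle}, arXiv:2211.10303.

\bibitem{Ng2} T.-T. Nghiem, \emph{K-stable valuations and Calabi-Yau metrics on affine spherical varieties}, preprint, 2024.

\bibitem{NS} Y. Nitta and K. Sekiya, \emph{Uniqueness of Sasaki-Einstein metrics}, Tohoku Math. J. 64 (2012), 453--468.

\bibitem{San} F. Santambrogio, \emph{Dealing with moment measures via entropy and optimal transport}, J. Funct. Anal. 271 (2016), 418--436.

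\bibitem{Sek} K. Sekiya, \emph{On the uniqueness of Sasaki-Einstein metrics}, arXiv:0906.2665.

\bibitem{WZ} X.-J. Wang and X. Zhu, \emph{K\"ahler-Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. 188 (2004), 87--103.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
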